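# Mixed Laplace approximation for non-concave posteriors in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** General error bounds for the Gaussian approximation of a marginal posterior require a log-density that is concave near its mode and a parameter dimension below the sample size $n$. This paper removes both requirements. Let the normalized log-density have a bounded Hessian and a third derivative of order $n^{-1/2}$, and let the Langevin generator have at most $k$ small eigenvalues. Then the posterior splits into at most $k$ components, the same for all targets, whose low-dimensional marginals are nearly Gaussian. For a target of dimension $p$, the total variation error is of order $p\,n^{-\gamma/2}$ up to a logarithmic factor, whatever the nuisance dimension. The exponent $\gamma>0$ is explicit, and it equals one if concavity fails only on a set of negligible mass. The number of components cannot be reduced, and the spectral condition cannot be dropped. The result is applied to the error-in-operator model without a warm start.

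*AMS 2010 Subject Classification:* Primary 62F15. Secondary 60F05, 60J60.

## 1 Introduction

Let $\mathbb P_f$ be a posterior on $\mathbb R^d$ with density proportional to $e^{f(\upsilon)}$. One usually reports only a few linear characteristics $x=Q\upsilon\in\mathbb R^p$ and treats the rest of $\upsilon$ as nuisance.

Laplace's method replaces $\mathbb P_f$ by a Gaussian law centered at the mode. In a smooth model with sample size $n$, this is accurate in total variation when $d^2\ll n$, and $d$ can be replaced by an effective dimension; see Kasprzak et al. (2022), Katsevich (2023), and Katsevich and Spokoiny (2025). Katsevich and Katsevich (2026) reach $d\le n^{1-\varepsilon}$ by using polynomial images of a Gaussian vector.

For the marginal law of $x$, Spokoiny (2023) obtained a continuous Gaussian mixture when the full effective dimension satisfies $\bar p\ll n$. Under $\bar p^{\,2}\ll n$ he obtained one Gaussian law on elliptic sets. He asked whether the marginal can become multimodal between these thresholds. For $d\asymp n$, Sáenz and Sur (2026) describe the marginals in generalized linear models with Gaussian design and a strongly log-concave prior.

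These results rely on concavity of $f$, globally or on a neighborhood of the mode that carries the mass. Multimodal versions place a Gaussian law at each of finitely many nondegenerate modes; see Lu et al. (2017) and Egéa et al. (2026). For $d\gtrsim n$, however, the posterior may have no mass near any mode, and its Hessian may be indefinite at nearly every point. This paper describes the possible shapes of a marginal in that situation. They are controlled by the low spectrum of the Langevin generator, and the dimension does not enter.

#### Motivation 1: error-in-operator problem

A signal $\upsilon$ is to be recovered from $z=A\upsilon+\text{noise}$, given only a noisy version of the operator $A$. The product $A\upsilon$ makes the log-posterior non-concave. Spokoiny (2023) restores concavity by a warm start condition and then restricts the effective dimension of $A$. One would like to know what the marginal looks like without these two conditions.

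#### Motivation 2: latent Gaussian models

Consider a Gaussian Markov prior with one observation per site and a robust or mixture likelihood. The dimension equals the sample size, and the likelihood is not log-concave. Typical targets are averages over many sites. For mean-field spin models, such averages are Gaussian within each phase (Ellis et al., 1980). It is natural to look for a general principle behind this fact.

#### Contribution of this paper

Suppose that, in suitable coordinates, $\|\nabla^2f\|\le1$ and $\|\nabla^3f\|$ is of order $n^{-1/2}$ on average. Suppose also that the $(k+1)$-th eigenvalue of the Langevin generator is bounded away from zero. Theorem 2.4 gives a decomposition $\mathbb P_f=\sum_{j\le k}w_j\nu_j$ such that, for every target $Q$ of dimension $p$,
$$
\mathrm{TV}\Bigl(\text{law of }Q\upsilon,\ \sum_{j\le k}w_j\,\mathcal N(\bar x_j,S_j)\Bigr)\lesssim p\,n^{-\gamma/2}\log^{5/2}n .
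$$
Here $\bar x_j$ and $S_j$ are the mean and covariance of $Q\upsilon$ under $\nu_j$. Nothing is assumed about the position, number or shape of the modes of $f$, or about the size of the $k$ small eigenvalues. In fact, only eigenvalues below a negative power of $n$ can produce extra components. For this class of posteriors, the question of multimodality thus has a definite answer: a second component requires a bottleneck, and a large nuisance dimension alone never creates one.

The proof runs the Langevin diffusion for a time of order $\log n$. Over this time the increment of the target is conditionally Gaussian. This step uses the ideas of second order Poincaré inequalities (Chatterjee, 2009), normal approximation of eigenfunctions (Meckes, 2009), and martingale embeddings (Eldan et al., 2020).

The main difficulty is to show that the conditional mean takes essentially only $k$ values, although the diffusion need not have mixed. This follows from a Bochner-type inequality that requires no curvature condition (Proposition A.1). Its proof adapts the step-function method of Kwok et al. (2013), which Liu (2014) used under nonnegative curvature. The higher order spectral gap is the assumption made by Koehler et al. (2024) for multimodal sampling.

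Several issues remain open. We do not know whether the loss $\gamma<1$ for strongly non-concave posteriors is real. The spectral condition is an assumption, and we do not verify it for general data in the error-in-operator model. The means $\bar x_j$ are posterior quantities and need not be close to modes. Their computation and frequentist behavior are not studied.

#### Organization of the paper

Section 2 proves the general results and discusses their sharpness. Section 3 treats the error-in-operator model. The appendix proves two spectral inequalities.

## 2 Mixed Laplace approximation of the marginal

We first show that the prediction of the target by the diffusion stays smooth and loses its energy. Next we bound the error of a conditional Gaussian approximation. These steps are combined in Theorem 2.4. Theorem 2.6 and Corollary 2.7 give two variants.

### 2.1 Setup and conditions

Let $f\in C^3(\mathbb R^d)$ with $\int e^f<\infty$. Fix a positive definite matrix $\mathbb D$ and use $\mathbb D\upsilon$ as the parameter. All conditions refer to these coordinates, so in this section $\mathbb D=I$.

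We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_r$ for the $L^r$ norm. For a symmetric 3-tensor, the supremum over $u^{\otimes3}$ with $|u|=1$ equals the trilinear operator norm.

**$(\mathcal H)$** *It holds $\|\nabla^2f(\upsilon)\|\le1$ for all $\upsilon$.*

**$(\mathcal T)$** *The tensor $\nabla^3f$ is bounded, and $\mathbb E_f\|\nabla^3f\|^4\le\tau^4$ for some $\tau\in(0,1/e]$.*

The uniform bound on $\nabla^3f$ only serves to justify differentiation and does not enter the results. If $f=-nh$, where $h$ has bounded second and third derivatives, one can take $\mathbb D^2\asymp nI$ and $\tau\asymp n^{-1/2}$.

The failure of concavity is measured by
$$
\varkappa(\upsilon)=\max\bigl\{0,\lambda_{\max}(\nabla^2f(\upsilon))\bigr\}\in[0,1].
$$

Let $\mathcal E(g)=\mathbb E_f|\nabla g|^2$ on the Sobolev space $H^1(\mathbb P_f)$. For vector or matrix valued $g$, sum over the entries. This form defines the self-adjoint operator $L=-\Delta-\nabla f\cdot\nabla$. The semigroup $P_t=e^{-tL}$ belongs to the diffusion
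$$
dX_t=\nabla f(X_t)\,dt+\sqrt2\,dB_t ,
$$
which is reversible with respect to $\mathbb P_f$; see Bakry et al. (2014). Define $0=\lambda_1\le\lambda_2\le\dots$ by
$$
\lambda_j=\inf_{\dim U=j}\ \sup_{g\in U\setminus\{0\}}\mathcal E(g)/\|g\|_2^2 .
$$

**$(\mathcal G_k)$** *It holds $\lambda_{k+1}\ge\lambda$ for some $\lambda\in(0,1]$.*

For $k=1$ this is the Poincaré inequality. The condition holds if $\mathbb P_f$ is a mixture of $k$ arbitrary measures with Poincaré constant $1/\lambda$ (Koehler et al., 2024). Indeed, $\lambda\|g\|_2^2\le\mathcal E(g)$ whenever $g$ is centered under each of them.

Under $(\mathcal G_k)$, the spectrum of $L$ in $[0,\lambda)$ consists of at most $k$ eigenvalues, and zero is simple. Hence $\lambda_2>0$, and Lipschitz functions belong to $H^1(\mathbb P_f)$. Put
$$
\rho=\frac{\lambda}{33(k+1)^2}.
$$

A target is a $p\times d$ matrix $Q$ of rank $p$. For a measure $\nu$, let $\Delta_Q(\nu)$ be the total variation distance between the law of $Q\upsilon$ under $\nu$ and the Gaussian law with the same mean and covariance. This quantity is unchanged by invertible linear maps of the target, so we assume $QQ^\top=I_p$.

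### 2.2 Smoothness and energy of the predicted target

For a unit vector $u$, define $g_t^u(\upsilon)=\mathbb E\bigl(\langle u,X_t\rangle\mid X_0=\upsilon\bigr)$.

**Proposition 2.1.** *Suppose $(\mathcal H)$ and $(\mathcal T)$. Then $g^u_t\in C^2$, its first two derivatives are bounded, and*
$$
|\nabla g_t^u|^2\ge1/2,\qquad t\le1/4. \tag{2.1}
$$
*Let $K\in[0,1]$ and $T>0$ satisfy $\mathbb P_f(\varkappa>K)\le e^{-12T}$, and put $a(t)=2\tau te^{3Kt}$. Then for $t\le T$ and unit vectors $u,u'$,*
$$
\mathbb E_f\|\nabla^2g_t^u\|^2\le a(t)^2,\qquad
\mathbb E_f\bigl(\|\nabla^2g_t^u\|^2\,|\nabla g_t^{u'}|^2\bigr)\le a(t)^2 . \tag{2.2}
$$

*Proof.* The noise is additive, so $X_t$ is pathwise twice continuously differentiable in its starting point. Let $\partial_tJ_{s,t}=\nabla^2f(X_t)J_{s,t}$ with $J_{s,s}=I$. Differentiating the equation for $X$ gives
$$
\nabla g_t^u=\mathbb E_\upsilon J_{0,t}^\top u,\qquad
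\nabla^2g_t^u[v,w]=\mathbb E_\upsilon\int_0^t\nabla^3f(X_s)\bigl[J_{s,t}^\top u,\,J_{0,s}v,\,J_{0,s}w\bigr]\,ds. \tag{2.3}
$$
By $(\mathcal H)$, $\|J_{0,t}-I\|\le e^t-1$. Since $(2-e^{1/4})^2>1/2$, this proves (2.1).

Put $R_t=\exp\int_0^t\varkappa(X_r)\,dr$. Then $\|J_{s,t}\|\le R_t/R_s$, and therefore
$$
|\nabla g_t^u|\le\mathbb E_\upsilon R_t,\qquad
\|\nabla^2g_t^u\|\le\mathbb E_\upsilon\Bigl(R_t^2\int_0^t\|\nabla^3f(X_s)\|\,ds\Bigr). \tag{2.4}
$$
Now let $X_0\sim\mathbb P_f$. Jensen's inequality in time and stationarity yield
$$
\mathbb ER_t^{12}\le\mathbb E_fe^{12t\varkappa}\le e^{12Kt}+1\le2e^{12Kt}.
$$
By (2.4), $|\nabla g_t^{u'}|$ has $L^{12}$ norm at most $\|R_t\|_{12}$. By Hölder's inequality, $\|\nabla^2g^u_t\|$ has $L^{12/5}$ norm at most $\tau t\|R_t\|_{12}^2$. Since $5/12+1/12=1/2$, both bounds in (2.2) follow. ∎

The next result replaces the decay that a spectral gap would provide. Its rate depends on $\lambda_{k+1}$, even if $\lambda_2$ is exponentially small.

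**Proposition 2.2.** *Suppose $(\mathcal G_k)$ in addition to the conditions of Proposition 2.1. Then*
$$
\mathcal E(g_t^u)\le e^{-2\rho t}+a(t)^2/\rho,\qquad t\le T.
$$

*Proof.* Put $e(t)=\mathcal E(g_t^u)$. By the spectral theorem, $e$ is continuous, $e(0)=1$, and $e'(t)=-2\|Lg_t^u\|_2^2$ for $t>0$. By (2.2), $\mathcal E(|\nabla g_t^u|)\le a(t)^2$. Proposition A.1 therefore gives
$$
e'(t)\le-2\rho\,e(t)+2a(t)^2 .
$$
Integrate this inequality and use that $a$ is increasing. ∎

### 2.3 Conditional Gaussian approximation

Let $X$ be stationary. Define $x_t(\upsilon)=\mathbb E(QX_t\mid X_0=\upsilon)$ and the $p\times p$ matrix $\Gamma_t=\nabla x_t\,\nabla x_t^\top$. If $u_1,\dots,u_p$ are the rows of $Q$, the entries of $\Gamma_t$ are $\langle\nabla g_t^{u_i},\nabla g_t^{u_l}\rangle$.

For a set $A$ of positive probability, let $\mathbb E_A$ denote expectation given $X_0\in A$, and put $\mathrm{sd}_A(Y)^2=\mathbb E_A|Y-\mathbb E_AY|^2$.

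**Proposition 2.3.** *Suppose $(\mathcal H)$, $(\mathcal T)$ and $(\mathcal G_k)$. Let $T\ge1/4$, and let $\nu$ be the law of $X_T$ given $X_0\in A$. Then*
$$
\Delta_Q(\nu)\le\int_0^T\Bigl(4+\frac1t\Bigr)\,\mathrm{sd}_A\bigl(\Gamma_t(X_{T-t})\bigr)\,dt+2\,\mathrm{sd}_A\bigl(x_T(X_0)\bigr). \tag{2.5}
$$

*Proof.* The process $M_s=x_{T-s}(X_s)$ is a martingale with $M_T=QX_T$ and $d\langle M\rangle_s=2\Gamma_{T-s}(X_s)\,ds$. Define
$$
\bar\Gamma_t=\mathbb E_A\Gamma_t(X_{T-t}),\qquad\Sigma_t=2\int_0^t\bar\Gamma_r\,dr .
$$
Let $\bar x$ and $S_0$ be the mean and covariance of $M_0$ under $\mathbb E_A$. Then $QX_T$ has mean $\bar x$ and covariance $S_0+\Sigma_T$. Applying (2.1) to $u=Q^\top c$ with $|c|=1$ gives $\Sigma_t\ge\min(t,1/4)I_p$.

Fix a function $h$ with values in $[0,1]$ and bounded derivatives of all orders. Put $h_t(y)=\mathbb Eh(y+\Sigma_t^{1/2}\xi)$, where $\xi$ is standard normal. Then $\partial_th_t=\operatorname{tr}(\bar\Gamma_t\nabla^2h_t)$. Itô's formula for $h_{T-s}(M_s)$ yields
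$$
\mathbb E_Ah(M_T)-\mathbb E_Ah_T(M_0)=\int_0^T\mathbb E_A\operatorname{tr}\Bigl\{\nabla^2h_t(M_{T-t})\bigl(\Gamma_t(X_{T-t})-\bar\Gamma_t\bigr)\Bigr\}\,dt. \tag{2.6}
$$
For a symmetric matrix $H$, put $\tilde H=\Sigma_t^{-1/2}H\Sigma_t^{-1/2}$. Gaussian integration by parts gives
$$
\bigl|\operatorname{tr}\{\nabla^2h_t(y)H\}\bigr|
=\Bigl|\mathbb E\bigl\{h(y+\Sigma_t^{1/2}\xi)-\tfrac12\bigr\}\bigl(\xi^\top\tilde H\xi-\operatorname{tr}\tilde H\bigr)\Bigr|
\le|\tilde H|\le\Bigl(4+\frac1t\Bigr)|H| .
$$
So (2.6) is bounded by the integral in (2.5).

In the same way, $|\nabla h_T|\le\frac12\|\Sigma_T^{-1/2}\|\le1$. Hence both $\mathbb E_Ah_T(M_0)$ and $\mathbb Eh_T(\bar x+S_0^{1/2}\xi)$ lie within $\sqrt{\operatorname{tr}S_0}$ of $h_T(\bar x)$. The second of these is the integral of $h$ with respect to $\mathcal N(\bar x,S_0+\Sigma_T)$. Taking the supremum over $h$ completes the proof. ∎

### 2.4 Approximation by a finite Gaussian mixture

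Below, $C_k$ denotes constants that depend on $k$ only.

**Theorem 2.4.** *Suppose $(\mathcal H)$, $(\mathcal T)$ and $(\mathcal G_k)$. Let $K\in[0,1]$ satisfy $\mathbb P_f(\varkappa>K)\le\tau^{12/\rho}$; the choice $K=1$ is always admissible. Define*
$$
\gamma=\frac{\rho}{\rho+3K}.
$$
*Let $1\le m\le k$ and $0<\epsilon\le\lambda$ satisfy $\lambda_{m+1}\ge\epsilon$; the choice $m=k$, $\epsilon=\lambda$ is always admissible.*

*Then $\mathbb P_f=\sum_jw_j\nu_j$ is a mixture of at most $m$ probability measures such that, for every $p$ and every target $Q$ of dimension $p$,*
$$
\sum_jw_j\,\Delta_Q(\nu_j)\le\diamondsuit:=\frac{C_k\,p}{\lambda^2\sqrt\epsilon}\ \tau^{\gamma}\log^{5/2}(1/\tau). \tag{2.7}
$$
*In particular, the law of $Q\upsilon$ is within $\diamondsuit$ in total variation of a mixture of at most $m$ Gaussian laws.*

*Proof.* Put $\ell=\log(1/\tau)\ge1$ and $T=\ell/(\rho+3K)$. Then
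$$
1/4\le T\le\ell/\rho,\qquad \mathbb P_f(\varkappa>K)\le e^{-12T},\qquad \tau e^{3KT}=e^{-\rho T}=\tau^\gamma .
$$
Proposition A.2 provides a partition $(A_j)$ into at most $m$ sets with weights $w_j=\mathbb P_f(A_j)>0$ such that
$$
\sum_jw_j\,\mathrm{sd}_{A_j}\bigl(g(X_0)\bigr)^2\le\Lambda\,\mathcal E(g),\qquad\Lambda=C_m/\epsilon. \tag{2.8}
$$
Let $\nu_j$ be the law of $X_T$ given $X_0\in A_j$. Stationarity gives $\sum_jw_j\nu_j=\mathbb P_f$. The construction does not involve $Q$.

For $g\in H^1(\mathbb P_f)$, the energy $\mathcal E(P_sg)$ decreases in $s$. Hence
$$
\mathbb E\bigl|g(X_s)-P_sg(X_0)\bigr|^2=\|g\|_2^2-\|P_sg\|_2^2=2\int_0^s\mathcal E(P_rg)\,dr\le2s\,\mathcal E(g).
$$
The variance decomposition and (2.8), applied to $P_sg$, now give
$$
\sum_jw_j\,\mathrm{sd}_{A_j}\bigl(g(X_s)\bigr)^2\le(2s+\Lambda)\,\mathcal E(g). \tag{2.9}
$$

By (2.2), the gradient of each entry of $\Gamma_t$ has $L^2$ norm at most $2a(t)$. Thus $\mathcal E(\Gamma_t)\le4p^2a(t)^2$. By Proposition 2.2,
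$$
\mathcal E(x_T)^{1/2}\le\sqrt p\,\bigl(1+2T\rho^{-1/2}\bigr)\tau^\gamma .
$$
Average (2.5) over $j$, and use the Cauchy–Schwarz inequality with (2.8) and (2.9). This yields
$$
\sum_jw_j\Delta_Q(\nu_j)\le4p\sqrt{2T+\Lambda}\ T(1+4T)\,\tau^\gamma+2\sqrt{p\Lambda}\,\bigl(1+2T\rho^{-1/2}\bigr)\tau^\gamma .
$$
Since $T\le C_k\ell/\lambda$ and $2T+\Lambda\le C_k\ell/\epsilon$, we obtain (2.7). The last statement follows from convexity of the total variation distance. ∎

**Remark 2.1.** The set $\{\varkappa>K\}$ may contain the barriers between modes. If $f$ is concave outside a set of mass $\tau^{12/\rho}$, then $\gamma=1$. For $\tau\asymp n^{-1/2}$, the error is then $p\,n^{-1/2}$ up to the logarithmic factor.

Taking $\epsilon=\min(\lambda_{m+1},\lambda)$ gives the following consequence.

**Corollary 2.5.** *Suppose $(\mathcal H)$, $(\mathcal T)$ and $(\mathcal G_k)$, and let $\gamma$ be as in Theorem 2.4. If some $p$-dimensional marginal is at distance at least $\delta$ from all mixtures of $m\le k$ Gaussian laws, then*
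$$
\min(\lambda_{m+1},\lambda)\le C_k\,p^2\delta^{-2}\lambda^{-4}\,\tau^{2\gamma}\log^5(1/\tau).
$$

Thus a bounded number of slow modes has no effect on the shape of any marginal unless some of them are polynomially slow.

### 2.5 Approximation by one Gaussian law

If the failure of concavity is small compared with the spectral gap, there is no loss in the rate.

**Theorem 2.6.** *Suppose $(\mathcal H)$ and $(\mathcal G_1)$. Let $\|\nabla^3f\|\le\tau\le1/e$ and $\varkappa\le K$ everywhere, with $2K<\lambda$. Then for every target $Q$ of dimension $p$,*
$$
\Delta_Q(\mathbb P_f)\le\frac{10\,p\,\tau}{\sqrt\lambda\,(\lambda-2K)^2}.
$$

*Proof.* By (2.4), $\|\nabla^2g_t^u\|\le\tau te^{2Kt}$. The spectral gap gives $\mathcal E(g_t^u)\le e^{-2\lambda t}$. Use (2.5) with $A=\mathbb R^d$, so that $\nu=\mathbb P_f$. The Poincaré inequality implies
$$
\mathrm{sd}(\Gamma_t)\le2p\tau\lambda^{-1/2}\,t\,e^{-(\lambda-2K)t},\qquad\mathrm{sd}(x_T)\le\sqrt{p/\lambda}\,e^{-\lambda T}.
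$$
Let $T\to\infty$ and use $\int_0^\infty(4t+1)e^{-bt}\,dt\le5b^{-2}$ for $0<b\le1$. ∎

### 2.6 Delocalized targets

In a latent Gaussian model the third derivative is not small. Smallness then comes from the target.

**Corollary 2.7.** *Let $f(\upsilon)=-\frac12\upsilon^\top G^2\upsilon+\sum_i\psi_i(\upsilon_i)$ satisfy $(\mathcal G_k)$ and*
$$
\max_i\Bigl\{\sum_j|(G^2)_{ij}|+\sup|\psi_i''|\Bigr\}\le1,\qquad\max_i\sup|\psi_i'''|\le c_3 .
$$
*Fix $\tau\in(0,1/e]$. Then the conclusion of Theorem 2.4 holds with $K=1$ for all $Q$ with $QQ^\top=I_p$ whose columns have norm at most $\tau/c_3$.*

*Proof.* The Hessian is symmetric and has norm at most one on $\ell_\infty$. This implies $(\mathcal H)$ and $|J_{s,t}^\top u|_\infty\le e^{t-s}|u|_\infty$. Also,
$$
|\nabla^3f[y,v,w]|\le c_3|y|_\infty|v||w| .
$$
For $u=Q^\top c$ with $|c|=1$, we have $|u|_\infty\le\tau/c_3$. Hence (2.3) gives $|\nabla g_t^u|\le e^t$ and $\|\nabla^2g_t^u\|\le\tau te^{2t}$. So (2.2) holds with $K=1$ for these $u$. The proof of Theorem 2.4 uses the moment bound in $(\mathcal T)$ only through (2.2), and only for these $u$. ∎

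For an average over $n$ sites, one can take $\tau=c_3n^{-1/2}$. No concavity of the $\psi_i$ is required.

### 2.7 Critical dimension and the number of components

The bounds above do not involve $d$, so there is no critical dimension for the shape of a marginal. Two examples explain the role of the remaining assumptions.

**Example 2.1 ($k$ components are needed).** Let $U$ be smooth, with $|U''|\le1$, and equal to a convex quadratic on each side of a compact interval. Let all its critical points be nondegenerate. Suppose that it has exactly $k$ local minima $\theta_1,\dots,\theta_k$, all of the same height. For $d\ge2$, put
$$
f(\upsilon)=-nU(\upsilon_1/\sqrt n)-\tfrac12\sum_{i\ge2}\upsilon_i^2 .
$$
Conditions $(\mathcal H)$ and $(\mathcal T)$ hold with $\tau\asymp n^{-1/2}$.

In the variable $\theta=\upsilon_1/\sqrt n$, the first factor of $L$ is unitarily equivalent to
$$
n^{-1}\bigl(-\partial^2+n^2U'^2/4-nU''/2\bigr).
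$$
By the harmonic approximation theorem (Simon, 1983, Theorem 1.1), its eigenvalues converge to those of the oscillators at the critical points of $U$. Exactly $k$ of the limits vanish. Hence $(\mathcal G_k)$ holds uniformly in $n$ and $d$.

The law of $\upsilon_1/\sqrt n+\upsilon_2$ converges in total variation to $\sum_jw_j\mathcal N(\theta_j,1)$, where $w_j\propto U''(\theta_j)^{-1/2}$. By compactness and identifiability of finite normal mixtures (Teicher, 1963), this limit is at a positive distance from all mixtures with fewer components. Any locations and positive weights can occur. Therefore no fixed number of components suffices without a spectral condition.

**Example 2.2 (no concavity in the bulk).** Let $a\sim\mathcal N(0,1)$, $\eta\sim\mathcal N(0,I_n)$ and $\eta'\sim\mathcal N(0,2I_n)$ be independent. Let $\chi$ be a smooth compactly supported function equal to one on $[0,4]$. Obtain $(y,y')$ by rotating every pair $(\eta_i,\eta_i')$ through the angle
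$$
2\sin(a/\sqrt n)\,\chi\bigl((|\eta|^2+|\eta'|^2)/n\bigr).
$$
This map preserves volume and is Lipschitz uniformly in $n$. Hence the law of $(a,y,y')$ satisfies $(\mathcal G_1)$. After a fixed rescaling it also satisfies $(\mathcal H)$ and $(\mathcal T)$ with $\tau\asymp n^{-1/2}$.

Before rescaling, the Schur complement of the $(y,y')$-block in $-\nabla^2f$ equals
$$
1+\frac2n\bigl(|\eta'|^2-|\eta|^2\bigr)-\frac1n|\eta'|^2-\frac2n|\eta|^2+o_{\mathbb P}(1)=-1+o_{\mathbb P}(1).
$$
So the class covered by Theorem 2.4 contains posteriors whose Hessian is indefinite with probability tending to one.

## 3 Error-in-operator model

Let $z\in\mathbb R^q$, and let $\widehat A$ be a pilot for a $q\times d$ operator $A$ with rows $A_i^\top$. Following Spokoiny (2023), consider the joint log-density
$$
-\frac12|z-A\upsilon|^2-\frac{\mu^2}2|A-\widehat A|^2-\frac12|G\upsilon|^2-\frac12\sum_{i=1}^q|\mathcal K_iA_i|^2,\qquad G^2>0 .
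$$
The targets are linear functionals of the signal $\upsilon$.

### 3.1 Checking the smoothness conditions

Put $V_i=(\mu^2I+\mathcal K_i^2)^{-1}$, and let $\bar A$ have the rows $\bar A_i=\mu^2V_i\widehat A_i$. Integrating out $A$ gives the log-posterior of the signal:
$$
f(\upsilon)=-\frac12|G\upsilon|^2-\frac12\sum_{i=1}^q\Bigl(\frac{r_i^2}{s_i}+\log s_i\Bigr),\qquad r_i=z_i-\bar A_i^\top\upsilon,\quad s_i=1+\upsilon^\top V_i\upsilon .
$$
This function involves $q$ different quadratic forms and is not concave in general. Define
$$
n=q+\mu^2\|\bar A\|^2+\sup_\upsilon\sum_{i=1}^q\frac{r_i^2}{s_i},\qquad\mathbb D^2=G^2+7n\mu^{-2}I .
$$
The supremum is finite by the Cauchy–Schwarz inequality. If $\mathcal K_i^2\le b\mu^2I$ for all $i$, it is at most $|z|^2+(1+b)\mu^2\|\bar A\|^2$.

**Lemma 3.1.** *In the coordinates $\mathbb D\upsilon$, condition $(\mathcal H)$ holds and $\|\nabla^3f\|\le3n^{-1/2}$ everywhere.*

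*Proof.* Fix a unit vector $u$ and differentiate along the line $\upsilon+t\mu u$. Since $\mu^2V_i\le I$,
$$
|s_i'|\le2\sqrt{s_i},\qquad0\le s_i''\le2,\qquad s_i'''=0,\qquad\sum_i(r_i')^2\le\mu^2\|\bar A\|^2 .
$$
As $s_i\ge1$, the first three derivatives of $1/s_i$ are bounded in absolute value by $2/s_i$, $10/s_i$ and $72/s_i$. The Leibniz rule gives
$$
|(r_i^2/s_i)''|\le6(r_i')^2+14\,r_i^2/s_i,\qquad|(r_i^2/s_i)'''|\le42(r_i')^2+102\,r_i^2/s_i .
$$
Also $|(\log s_i)''|\le4$ and $|(\log s_i)'''|\le28$. Summation over $i$ shows that, in the original coordinates,
$$
\|\nabla^2f+G^2\|\le7n\mu^{-2},\qquad\|\nabla^3f\|\le51n\mu^{-3}.
$$
The first bound gives $(\mathcal H)$. For the second, use $|v|\le\mu(7n)^{-1/2}|\mathbb Dv|$ and $51\cdot7^{-3/2}<3$. ∎

### 3.2 Marginal posterior

Lemma 3.1 and Theorem 2.4 with $K=1$ yield the following result.

**Theorem 3.2.** *Let $n\ge67$, and let the posterior of $\mathbb D\upsilon$ satisfy $(\mathcal G_k)$. Then every $p$-dimensional marginal of the signal is within*
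$$
C_k\,p\,\lambda^{-5/2}\,n^{-\gamma/2}\log^{5/2}n,\qquad\gamma=\frac{\rho}{\rho+3},
$$
*in total variation of a mixture of at most $k$ Gaussian laws. The weights do not depend on the target.*

### 3.3 Critical dimension

Theorem 3.2 needs no warm start and no bound on the signal dimension $d$ or on the number $dq$ of unknown operator entries. Their role is taken by the single condition $(\mathcal G_k)$.

Several modes do occur in this model. Let $d=1$, $\widehat A=0$ and $\mathcal K_i=0$. Then $f$ is even and
$$
f''(0)=(|z|^2-q)\mu^{-2}-G^2 .
$$
The posterior is therefore multimodal as soon as $|z|^2>q+\mu^2G^2$. Here $n=q+|z|^2$, so this can happen for $q=1$ as well as for $n^{1/2}\ll q\ll n$. The cause is the non-concave product $A\upsilon$, and the size of the nuisance parameter is irrelevant.

## Appendix A. Spectral tools

We use the following form of the min-max principle. Let $\varphi_0,\dots,\varphi_k\in H^1(\mathbb P_f)$ be nonzero, with $\varphi_i\varphi_j=0$ for $i\ne j$. The gradient of $\varphi_j$ vanishes almost everywhere on $\{\varphi_j=0\}$. These functions are therefore orthogonal both in $L^2$ and for $\mathcal E$, and
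$$
\lambda_{k+1}\le\max_j\ \mathcal E(\varphi_j)/\|\varphi_j\|_2^2 . \tag{A.1}
$$

### A.1 A Bochner-type inequality for a higher order gap

**Proposition A.1.** *Let $g\in C^1$ be Lipschitz and belong to the domain of $L$. Let $s=|\nabla g|$ be Lipschitz. Then for $k\ge1$,*
$$
\lambda_{k+1}\,\mathcal E(g)\le33(k+1)^2\bigl\{\|Lg\|_2^2+\mathcal E(s)\bigr\}.
$$

*Proof.* Put $e=\mathcal E(g)=\mathbb E_fs^2$ and assume $e>0$. Define $B=\mathbb E_f\{s(|Lg|+|\nabla s|)\}$. The Cauchy–Schwarz inequality gives
$$
B^2\le2e\bigl\{\|Lg\|_2^2+\mathcal E(s)\bigr\}. \tag{A.2}
$$

For $y\in\mathbb R$ and $\theta>0$, let $\psi$ be the function $g-y$ truncated to the interval $[-s/\theta,s/\theta]$. It is bounded and Lipschitz. Almost everywhere, its gradient is $\nabla g$ on $\{|g-y|<s/\theta\}$ and $\pm\nabla s/\theta$ on the complement. The identity $\mathbb E_f\langle\nabla\psi,\nabla g\rangle=\mathbb E_f(\psi Lg)$ therefore gives
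$$
\mathbb E_f\bigl\{s^2\,\mathbf 1(|g-y|<s/\theta)\bigr\}\le B/\theta . \tag{A.3}
$$
Letting $\theta\to0$ shows that $B>0$. Letting $\theta\to\infty$ shows that the image of the measure $s^2\,d\mathbb P_f$ under $g$ has no atoms. Hence there are $k$ points that split the line into open intervals $I_0,\dots,I_k$ with
$$
\mathbb E_f\{s^2\mathbf 1(g\in I_j)\}=e/(k+1).
$$

Define
$$
\varphi_j=\min\bigl\{s,\ \theta\operatorname{dist}(g,\mathbb R\setminus I_j)\bigr\},\qquad N_j=\{g\in I_j,\ \varphi_j<s\}.
$$
The functions $\varphi_j$ are bounded and Lipschitz, and their pairwise products vanish. Applying (A.3) at the endpoints of $I_j$ gives $\mathbb E_f(s^2\mathbf 1_{N_j})\le2B/\theta$.

Almost everywhere, $|\nabla\varphi_j|\le\theta s$ on $N_j$ and $|\nabla\varphi_j|\le|\nabla s|$ outside $N_j$. Thus
$$
\|\varphi_j\|_2^2\ge\frac e{k+1}-\frac{2B}\theta,\qquad\mathcal E(\varphi_j)\le\mathcal E(s)+2\theta B .
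$$
Choose $\theta=4(k+1)B/e$. Then (A.1) yields
$$
\lambda_{k+1}\,e\le2(k+1)\,\mathcal E(s)+16(k+1)^2B^2/e .
$$
The assertion follows from (A.2) and $2(k+1)\le(k+1)^2$. ∎

### A.2 A piecewise Poincaré inequality

Decompositions under a higher order gap are known in related forms; see Tanaka (2011), Funano and Shioya (2013), and Oveis Gharan and Trevisan (2013). We give a short proof of the version needed here, without optimizing the constant.

**Proposition A.2.** *Let $\lambda_{m+1}\ge\epsilon>0$. There is a Borel partition $(A_j)$ of $\mathbb R^d$ into at most $m$ sets such that*
$$
\sum_j\mathbb P_f(A_j)\operatorname{Var}(g\mid A_j)\le C_m\epsilon^{-1}\mathcal E(g),\qquad g\in H^1(\mathbb P_f).
$$

*Proof.* Let $\phi_2,\dots,\phi_r$ be orthonormal eigenfunctions for the eigenvalues in $(0,\epsilon)$, so that $r\le m$. If there are none, the trivial partition works. Otherwise put
$$
F=(\phi_i/\sqrt{\lambda_i})_{i=2}^r,\qquad b^2=2m/\epsilon .
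$$
Then $\mathcal E(F)\le m$. By (A.1), among any $m+1$ functions with vanishing pairwise products and energies at most $m$, one has $L^2$ norm less than $b$. For a finite set $S$, write $\delta(S)=\|\operatorname{dist}(F,S)\|_2$.

*Step 1: one coordinate.* Fix a coordinate $F_i$ and choose $y_1$ with $\|(y_1-F_i)_+\|_2=b$. Given $y_j$, stop if $\|(F_i-y_j)_+\|_2\le b$. Otherwise choose $y_{j+1}>y_j$, by continuity, so that
$$
\bigl\|\operatorname{dist}\bigl(F_i,\mathbb R\setminus(y_j,y_{j+1})\bigr)\bigr\|_2=b .
$$
The procedure stops at the latest at $y_m$. Otherwise the two tail functions and the $m-1$ interval functions would all have norm at least $b$.

Thus $F_i$ is within $\sqrt{m+1}\,b$ in $L^2$ of a set of at most $m$ points. The product $S$ of these sets satisfies $|S|\le m^m$ and $\delta(S)\le(m+1)b$.

*Step 2: removing points.* Suppose $|S|>m$. For $y\in S$, let $d_y$ be the distance to the nearest other point of $S$. Let $w_y$ be the probability that $F$ falls in the Voronoi cell of $y$.

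The functions $\varphi_y=(d_y/2-|F-y|)_+$ have vanishing pairwise products and energies at most $m$. Hence $\|\varphi_y\|_2<b$ for some $y$. On the cell of $y$ we have $d_y/2\le\varphi_y+\operatorname{dist}(F,S)$. It follows that $\sqrt{w_y}\,d_y\le2b+2\delta(S)$, and so
$$
\delta(S\setminus\{y\})\le\delta(S)+\sqrt{w_y}\,d_y\le3\delta(S)+2b .
$$
After at most $m^m$ removals, $|S|\le m$ and $\delta(S)\le C_mb$. Let the sets $A_j$ be the preimages under $F$ of the remaining Voronoi cells. Cells of probability zero are merged with another cell.

*Step 3: general functions.* The spectral decomposition gives
$$
g=\mathbb E_fg+\langle c,F\rangle+g^\perp,\qquad|c|^2\le\mathcal E(g),\qquad\|g^\perp\|_2^2\le\mathcal E(g)/\epsilon .
$$
Hence $g$ is within $\{\delta(S)+\epsilon^{-1/2}\}\,\mathcal E(g)^{1/2}$ in $L^2$ of a function that is constant on each $A_j$. ∎
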